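\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Noise versus backward induction: exact transition points in the thermodynamic limit of the repeated Prisoner's dilemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that infinitely many players on a chain play an $m$-round Prisoner's dilemma with their neighbours, and that each may choose the round in which to stop cooperating. Backward induction leads from \textit{GRIM} through \textit{GRIM*} to \textit{Always Defect}. How much noise is needed to stop this descent? We answer this question rigorously for logit dynamics, for all payoffs $\mathbb{T>R>P>S}$. At inverse noise $\beta$, the mean number of rounds lost to defection has the exact order $\min\{m,e^{\beta(\mathbb{T-R+P-S})/3}\}$. For $\beta=\theta\ln m$ and $m\to\infty$, the game magnetization tends to $+1$ below $\theta_1=3/(\mathbb{T-R+P-S})$ and to $-1$ above $\theta_2=\max\{\theta_1,3/[2(\mathbb{P-S})]\}$. If $\mathbb{T-R}\le\mathbb{P-S}$, there is a single noise-driven jump from full cooperation to full defection. Otherwise there are two jumps, separated by a partially cooperative phase. Neither feature appears in the two-strategy Ising mapping of Tah and Benjamin, where noise cannot change the sign of the magnetization.
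\end{abstract}

\maketitle

\section{Introduction}

Repetition can support cooperation in the Prisoner's dilemma, because a defector can be punished later. This support is fragile when the number of rounds $m$ is known. The strategy \textit{GRIM}, which cooperates until the opponent defects, is beaten by \textit{GRIM*}, which also defects in the last round. \textit{GRIM*} is beaten by the strategy that defects in the last two rounds, and so on down to \textit{Always Defect} (All-D)~\cite{nowak}. Replicator dynamics without mutation likewise eliminates cooperation~\cite{nachbar,cressman}.

Tah and Benjamin~\cite{tah} asked whether noise produces cooperation in the \textit{thermodynamic} (infinite player) limit of repeated games. They mapped five pairs of strategies to the $1D$ Ising chain and obtained the game magnetization
\begin{equation}
\frac{\sinh\beta\mathcal F}{\sqrt{\sinh^2\beta\mathcal F+e^{-4\beta\mathcal T}}},
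\label{ising}
\end{equation}
where $\beta$ is the inverse noise and $\mathcal F,\mathcal T$ are combinations of payoffs. For three pairs they reported a first-order transition that depends on the number of rounds. However, Eq.~(\ref{ising}) is analytic in $\beta$ and always has the sign of $\mathcal F$. Its jumps occur at $\beta=\infty$, when a payoff or the discount factor is varied. For \textit{GRIM} vs.\ \textit{GRIM*}, their only pair with an end-game defection, they found no transition and no dependence on $m$.

The idea that variation in behaviour can obstruct backward induction is older. McNamara, Barta and Houston~\cite{mcnamara} demonstrated it for the finitely repeated Prisoner's dilemma in a well-mixed population (see also Ref.~\cite{spichtig}). Lindgren and Verendel~\cite{lindgren} studied the strategy set used here under replicator--mutation dynamics. They proved that defection is stable at small mutation rates, and observed cycles of cooperation numerically at larger ones. Related effects are known for the centipede game~\cite{ponti} and the Traveler's dilemma~\cite{goeree,ramirez,li}. For the one-shot game on a ring, transitions caused by joint strategy revision have recently been studied by simulation and pair approximation~\cite{bairagya}. To our knowledge, no earlier work determines how far the unravelling proceeds on the infinite chain, or locates the critical noise.

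In this paper we keep the chain of Ref.~\cite{tah} and admit all $m+1$ strategies between All-D and \textit{GRIM}. We prove matching upper and lower bounds on the number of rounds lost to defection. At any fixed positive noise this number stays bounded as $m\to\infty$, so the \textit{GRIM} vs.\ \textit{GRIM*} comparison does not foretell a collapse of cooperation. Full cooperation ends at $\beta_1$ and full defection begins at $\beta_2$, where
\begin{equation}
\beta_1=\frac{3\ln m}{\mathbb{T-R+P-S}},\quad
\beta_2=\max\Big\{\beta_1,\frac{3\ln m}{2(\mathbb{P-S})}\Big\}.
\label{critical}
\end{equation}
The transitions are first order in the following sense: as $m\to\infty$, the magnetization jumps as a function of $\beta/\ln m$, with the payoffs held fixed. We do not claim a singularity at fixed $m$.

Sec.~\ref{theory} describes the 2-player game. Sec.~\ref{thermo} defines the dynamics on the chain, develops the estimates we need, and proves the results regime by regime. Sec.~\ref{conclusion} summarizes them and lists what remains open.

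\section{Theory}\label{theory}

\subsection{The one-shot game}

Mutual cooperation pays each player $\mathbb R$, and mutual defection pays each $\mathbb P$. A lone defector receives $\mathbb T$ and a lone cooperator receives $\mathbb S$, where $\mathbb{T>R>P>S}$. In the calculations we choose the origin and unit of payoff so that
\begin{equation}
(\mathbb{T,R,P,S})=(1+g,\,1,\,0,\,-l),\qquad a=g+l,
\end{equation}
with $g,l>0$. The inverse noise is rescaled accordingly, so that $\beta g$ and $\beta l$ stand for $\beta(\mathbb{T-R})$ and $\beta(\mathbb{P-S})$ in the original units.

\subsection{Threshold strategies in the repeated game}

For $0\le k\le m$, the strategy of \textit{level} $k$ plays \textit{GRIM} in the first $k$ rounds and defects afterwards. Levels $0$, $m-1$ and $m$ are All-D, \textit{GRIM*} and \textit{GRIM}. The total payoff $u(k,j)$ of level $k$ against level $j$ is $k+1+g$ if $k<j$, is $j$ if $k=j$, and is $j-l$ if $k>j$. Thus $u(k,j)=j-l+\varphi(j-k)$, where
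\begin{equation}
\varphi(r)=\begin{cases}0,&r<0,\\ l,&r=0,\\ 1+a-r,&r\ge1.\end{cases}
\label{phi}
\end{equation}
Replacing \textit{GRIM} by \textit{Tit-for-Tat} in the definition leaves every match unchanged, so our results also cover that family.

\subsection{Nash equilibrium in the 2-player limit}

The function $\varphi$ has the unique maximum $\varphi(1)=a$. The best response to level $j\ge1$ is therefore $j-1$, and the best response to $0$ is $0$. Mutual All-D is the only pure Nash equilibrium among these strategies, and it is strict.

\section{Thermodynamic limit of the finitely repeated game}\label{thermo}

\subsection{Motivation: Why is an Ising mapping not enough?}

A mapping to an equilibrium spin chain requires $u(k,j)=-E(k,j)+f(j)$ with a symmetric energy $E$, that is, a potential game~\cite{szabo}. The differences $u(k,j)-u(j,k)$ would then sum to zero around every cycle of levels. Around $0\to1\to2\to0$ they sum to $1+a$. Hence no such mapping exists for $m\ge2$, and we work directly with the dynamics.

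A heuristic count suggests the answer. Undercutting lowers the levels by about $n$ in a time $n$. A rare mistake creates a high level, which spreads over a distance of order $n$ in that time. If each such mistake has rate $\eta$, the loss is repaired once
\[
\eta\times(n\text{ sites})\times(\text{time }n)\times(n\text{ levels})\approx1 .
\]
Space-time counts of this kind are familiar from nucleation and growth~\cite{ds}. Here two different rates will matter:
\begin{equation}
\eta=e^{-\beta a},\qquad \varepsilon=e^{-2\beta l}.
\end{equation}
The first applies inside a cooperating region and the second between two All-D players. The rate $\eta$ is not visible in a uniform cooperating configuration, where the same mistake costs $2a$. We have to show that undercutting itself creates places where it costs only $a$.

\subsection{The model and the methods}

\subsubsection{Logit dynamics and game magnetization}

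Each site $v\in\mathbb Z$ has a level $x_v\in\{0,\dots,m\}$ and revises it at rate one. If its neighbours have levels $i\le j$, it chooses $k$ with probability proportional to $e^{\beta[u(k,i)+u(k,j)]}$~\cite{blume}. With two strategies this would be the Fermi-function update of an Ising chain. By Eq.~(\ref{phi}), the probability is
\begin{equation}
p(k)=e^{\beta s(k)}/Z,\quad s(k)=\varphi(i-k)+\varphi(j-k),
\end{equation}
with $Z=\sum_k e^{\beta s(k)}$. We put $s^*=\max_k s(k)$, and call an update with $k>j$ a \textit{jump}.

By a \textit{stationary state} we mean a translation-invariant stationary distribution of this process. Every limit point of the stationary distributions on large rings is one~\cite{liggett}. Our bounds hold for all stationary states, so uniqueness is not needed. Expectations are written $\av{\cdot}$.

Of the $2m$ actions in the match between sites $0$ and $1$, the number that are cooperative is $N_C=2\min(x_0,x_1)+\mathbf 1\{x_0\ne x_1\}$. Since there are many strategies, we define the \textit{game magnetization} $\mu$ as the fraction of cooperative actions minus the fraction of defections. We also define the \textit{unravelling depth} $D$:
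\begin{equation}
\mu=\av{N_C}/m-1,\qquad D=\av{m-x_0}.
\end{equation}
From $2\min(x_0,x_1)\le N_C\le x_0+x_1$ we get
\begin{gather}
2D/m\le1-\mu\le4D/m,\label{muD}\\
2\av{\min(x_0,x_1)}/m\le1+\mu\le2\Pr(x_0\ge1).\label{muP}
\end{gather}

Fix an arbitrary $\beta_*>0$ and assume $\beta\ge\beta_*$. Below, $c$ and $C$ are positive constants that may change from line to line. All constants depend only on $g$, $l$ and $\beta_*$, unless stated otherwise.

\subsubsection{A single update}

Put $K=e^{\beta_*(1+a)}/(1-e^{-\beta_*})$. Call a site \textit{soft} if $j\ge1$ and $s^*=a$.

\begin{lemma}\label{one}
\textup{(i)} Each level $k>j$ has probability $1/Z$. This is at most $\eta$ if $j\ge1$, and equals $1/(m+\varepsilon^{-1})$ if $j=0$.

\textup{(ii)} If $j\ge1$, then $p(j)\le e^{-\beta g}p(j-1)$. In all cases $p(m)\le1/2$.

\textup{(iii)} For $r\ge0$ we have $\sum_{k\le j-r}p(k)\le Ke^{-\beta_*r}$. Also $Z\le m-j+Ke^{\beta s^*}$.

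\textup{(iv)} If $j\ge1$, every best response lies in $[j-a-1,j-1]$. If in addition the site is not soft, every best response is at most $i$, and $j-i<a+1$.
\end{lemma}

\begin{proof}
If $j=0$, then $s(0)=2l$ and all other scores vanish, which gives the claims for this case.

Let $j\ge1$. If $i=j$, then $s(j)=2l$ and $s(j-1)=2a$. If $i<j$, then $s(j)=l$ and $s(j-1)\ge a$. Moreover $s(k)=0$ for $k>j$. This proves (i) and (ii), and shows that $s^*\ge a$ and that best responses are below $j$.

For $r\ge1$ we have $s(j-r)\le a+\varphi(r)$, and hence
\[
s(j-r)-s^*\le\min\{0,1+a-r\}.
\]
The last inequality also holds for $r=0$. It shows that best responses have $r\le a+1$. It also gives $e^{\beta[s(j-r)-s^*]}\le e^{\beta_*(1+a-r)}$, and summing over $r$ proves (iii).

Finally, let $s(k)=s^*>a$. Since $\varphi\le a$, both $\varphi(i-k)$ and $\varphi(j-k)$ are positive. Thus $k\le i$ and $j-k<a+1$, which completes (iv).
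\end{proof}

We construct the process from independent rate-one Poisson processes of \textit{marks}, one for each site. Every mark carries an independent uniform variable $U\in(0,1)$. Divide $(0,1)$ into intervals of lengths $p(k)$ in the order
\[
j,\ j+1,\dots,m,\ j-1,\ j-2,\dots,0,
\]
and let $U$ select the new level. By Lemma~\ref{one}(iii), in every configuration
\begin{equation}
\text{new level}\ \ge\ j-\xi,\qquad \xi=\frac1{\beta_*}\ln\frac K{1-U}.
\label{xi}
\end{equation}
The median of $\xi$ is $\kappa=\beta_*^{-1}\ln(2K)\ge a+1$. By Lemma~\ref{one}(ii), if $j\ge1$ and $U>e^{-\beta g}$, the new level differs from $j$.

\subsubsection{Spreading and unravelling}

A \textit{pair} consists of two adjacent sites, and its level is the smaller of their levels. The next lemma shows that a high pair spreads at a linear speed while losing height at most linearly.

\begin{lemma}\label{spread}
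There is an integer constant $B\ge\kappa+2$ with the following property. For every interval $I$ of $n\ge2$ sites and every time $t$, there is an event $A(I,t)$, determined by the marks in $I\times(t,t+4n]$, of probability at least $1-Ce^{-cn}$, on which:

\textup{(i)} no pair in $I$ loses more than $Bn$ levels between any two times in $[t,t+4n]$;

\textup{(ii)} if a pair in $I$ has level at least $h$ at time $t$, then all sites of $I$ have levels at least $h-Bn$ throughout $[t+2n,t+4n]$.
\end{lemma}

\begin{proof}
Choose a starting pair and a target $w\in I$. Until the pair contains $w$, move it one step towards $w$ whenever the next site in that direction has a mark. Watch the marks on the pair and, while it is moving, on that next site.

Every watched site has a neighbour in the pair. By Eq.~(\ref{xi}), a watched mark lowers the level of the moving pair by at most its $\xi$. Other marks leave this level unchanged.

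The travel time is a sum of at most $n$ independent exponential variables, so it exceeds $2n$ with probability at most $(2/e)^n$. The watched marks arrive at rate at most $3$, and their $\xi$'s are independent with $\av{e^{\beta_*\xi/2}}=2\sqrt K$. The sum of these $\xi$'s over a time $4n$ therefore exceeds $Bn$ with probability at most
\[
\exp\big(24\sqrt K\,n-\beta_*Bn/2\big)\le e^{-n},
\]
if $B$ is large. Let $A(I,t)$ be the event that neither failure occurs for any of the at most $n^2$ choices of pair and target. This gives (ii), and targets inside the starting pair give (i).
\end{proof}

In the other direction, levels must fall at a linear speed unless there is a jump. Put $\beta_0=(\ln8)/g$.

\begin{lemma}\label{fall}
Let $\beta\ge\beta_0$. For every site $v$, time $t$ and integer $n\ge1$, there is an event of probability at least $1-2e^{-n}$ on which $x_v(t)\ge1$ implies one of the following:

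\textup{(i)} a jump to a level at least $x_v(t)$ occurs in $[v-40n,v+40n]\times(t-8n,t]$;

\textup{(ii)} some site of $[v-40n,v+40n]$ has level at least $x_v(t)+n$ at time $t-8n$.
\end{lemma}

\begin{proof}
A \textit{backward path} starts at $(v,t)$ and runs back for a time $8n$. It stays at its site until it meets a mark, and then moves to one of the two neighbours. For a function $f\ge0$, give each path the product of $f(U)$ over its marks as a weight. The expected total weight of all paths is
\begin{equation}
\sum_{r\ge0}e^{-8n}\frac{(8n)^r}{r!}\big(2\av f\big)^r=e^{8n(2\av f-1)}.
\end{equation}
Take $f=e$. By Markov's inequality, some path has more than $40n$ marks with probability at most $e^{8n(2e-1)-40n}\le e^{-n}$.

Next take $f=1$ for $U\le1/8$ and $f=1/8$ otherwise, so that $\av f\le1/4$. Some path has fewer than $n$ marks with $U>1/8$ with probability at most $8^ne^{-4n}\le e^{-n}$.

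Exclude these two events, and follow the path that always moves to a neighbour of highest level. Until it meets a jump, its level does not decrease as we go back. If it meets a jump, (i) holds. Otherwise $j\ge1$ at all its marks, and each mark with $U>1/8\ge e^{-\beta g}$ raises its level by at least one. This gives (ii).
\end{proof}

\subsubsection{Nucleation at soft sites}

The key step is that a bounded number of best responses produces a soft site, whatever the local profile, provided the levels are not close to zero.

\begin{lemma}\label{trial}
Let $n\ge1$ and $m\ge8Bn$, and suppose that $x_0,x_4\ge m-7Bn$ at time $0$. There is an event of probability at least $c\min\{1,\eta n\}$ on which some pair in $\{0,\dots,4\}$ has level at least $m-n-\kappa$ at time $1$. It is determined by the initial levels of these five sites and by their marks in $(0,1]$.
\end{lemma}

\begin{proof}
Keep sites $0$ and $4$ fixed. Update the others in repeated sweeps of order $1,3,2$, each time choosing the largest best response. At every one of these updates,
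\[
j\ge m-7Bn-a-1\ge\max\{1,m-8Bn\}.
\]
For sites $1$ and $3$ this follows from the fixed neighbour. For site $2$ it follows from $x_1\ge x_0-a-1$, which holds by Lemma~\ref{one}(iv).

Consider a sweep in which no site is soft at its update. By Lemma~\ref{one}(iv), sites $1$ and $3$ move to levels at most $x_2$, after which $x_2$ decreases by at least one. Since site $1$ was not soft, we also had $|x_2-x_0|<a+1$ at the start of the sweep. As $x_0$ is fixed, a soft site must be met within $L=3\lceil2a+3\rceil$ updates.

Stop just before the first update at which the site is soft or $Z\le2(m-j)$. At each earlier update $Z>2(m-j)$, so Lemma~\ref{one}(iii) gives $Z\le2Ke^{\beta s^*}$. The prescribed best response thus has probability at least $1/(2K)$. At the stopping point,
\[
Z\le16Bn+K/\eta .
\]
If $j\ge m-n$ there, one of the five sites already has level at least $m-n$. Otherwise perform the pending update. It lands in the top $n$ levels with probability $n/Z\ge c\min\{1,\eta n\}$.

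In both cases, finish by updating a neighbour of the high site that lies in $\{1,2,3\}$, with $\xi\le\kappa$. This has probability $1/2$ and creates the required pair.

We have prescribed $r\le L+2$ updates. The probability that the five sites have exactly these marks in $(0,1]$, in this order, is $e^{-5}/r!$. Multiplying the bounds proves the lemma.
\end{proof}

\subsection{Results and Analysis}

\begin{theorem}\label{main}
There are constants $c,C,m_0$ such that the following hold for all $m\ge1$, all $\beta\ge\beta_*$ and every stationary state.

\textup{(a)} The unravelling depth satisfies
\begin{equation}
c\min\{m,e^{\beta a/3}\}\le D\le C\min\{m,e^{\beta a/3}\}.
\end{equation}

\textup{(b)} If $\beta\ge\beta_0$, then
\begin{equation}
1+\mu\le Cm^3\max\{\eta,\varepsilon\}+4e^{-m}.
\end{equation}

\textup{(c)} If $\varepsilon m^3\ge1$ and $m\ge m_0$, then $1+\mu\ge c$.
\end{theorem}

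We prove the four bounds in turn, with the process started from the given stationary state, and then read off the phase diagram.

\subsubsection{Cooperative phase: upper bound on the depth}

We will prove the stronger statement
\begin{equation}
\Pr(m-x_0\ge h)\le Ce^{-c\min\{h,\,\eta h^3\}},\qquad h\ge1.
\label{tail}
\end{equation}
Summing over $h$ gives $D\le C\eta^{-1/3}$. Together with $D\le m$, this is the upper bound in (a). The proof uses the standard method of comparison with oriented percolation~\cite{durrett}.

\textit{Boxes.} Fix $n\ge5$ with $m\ge8Bn$, and put $I_q=\{qn+1,\dots,(q+1)n\}$. Call $I_q$ \textit{good} if it contains a pair of level at least $m-4Bn$. For integers $\tau\ge1$ and $q$ with $q+\tau$ even, the box $(q,\tau)$ is $I_q\times(12n(\tau-1),12n\tau]$.

In the later half of each box, place $6n\lfloor n/5\rfloor$ disjoint \textit{cells}, each five sites wide and one time unit long. A cell \textit{fails} if the hypothesis of Lemma~\ref{trial} holds at its starting time but the event of that lemma does not occur. A box is \textit{closed} if
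\begin{enumerate}
\item $A(I_{q-1}\cup I_q\cup I_{q+1},12n(\tau-1))$ does not occur, or
\item all its cells fail.
\end{enumerate}
Otherwise it is \textit{open}.

Suppose that $(q,\tau)$ is open and that $I_{q-1}$ or $I_{q+1}$ is good at its starting time. By Lemma~\ref{spread}(ii), all levels in the later half of the box are at least $m-7Bn$. Every cell then satisfies the hypothesis of Lemma~\ref{trial}, so some cell produces a pair of level at least $m-n-\kappa$. By Lemma~\ref{spread}(i), this pair ends with level at least $m-n-\kappa-3Bn\ge m-4Bn$. Thus $I_q$ is good at time $12n\tau$.

\textit{Closed boxes are rare.} For any initial configuration and any finite set $\Gamma$ of boxes, we claim that
\begin{equation}
\Pr(\Gamma\text{ is all closed})\le\delta^{|\Gamma|},\quad
\delta=Ce^{-c\min\{n,\eta n^3\}}.
\label{closed}
\end{equation}
From any set of boxes we can select at least half whose events of the first kind use disjoint marks. To do so, keep the larger residue class of $q$ modulo $4$ for each $\tau$. The selected events are independent, and each has probability at most $Ce^{-cn}$.

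For the second kind, cells in the same unit time interval are conditionally independent given the past. Each fails with conditional probability at most $1-c\min\{1,\eta n\}$. By successive conditioning, $r$ given boxes are all of the second kind with probability at most $e^{-cr\min\{n^2,\eta n^3\}}$.

If all of $\Gamma$ is closed, at least half of its boxes are of one kind. Summing over the $2^{|\Gamma|}$ assignments of kinds gives Eq.~(\ref{closed}).

\textit{Contours.} Suppose that $I_0$ is good at time $0$. We show that, for every integer $M\ge1$, it is good at time $24nM$ with probability at least $1-C\delta^{1/4}$.

Write $(q,\tau)=(y-z,y+z)$ with $0\le y,z\le M$. Draw these points as unit squares tiling a large square, with $y$ increasing eastwards and $z$ northwards. Let $W$ consist of $(0,0)$ and all squares reachable from it by east and north steps through open boxes. It suffices to bound the probability that $(M,M)\notin W$.

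In that event, let $V$ be the connected component of $(M,M)$ in the complement of $W$. Both $V$ and its complement are connected. By planar duality, their common boundary is a self-avoiding path. It runs from the west or north side of the large square to the south or east side, with $W$ on its right.

Every eastward or southward step of this path has a closed box on its left. Such steps increase $y-z$ by one, and the other steps decrease it by one. The path starts with $y-z<0$ and ends with $y-z>0$. Hence a path of length $r$ has at least $r/2$ eastward or southward steps, which determine at least $r/4$ distinct closed boxes. It also has at most $2r$ possible starting points, since it must start with $y-z\ge-r$. By Eq.~(\ref{closed}),
\[
\Pr\big((M,M)\notin W\big)\le\sum_{r\ge1}2r\,3^r\delta^{r/4}\le C\delta^{1/4}
\]
when $\delta^{1/4}\le1/6$. For larger $\delta$ the bound $C\delta^{1/4}$ is trivial.

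\textit{Stationarity.} From any configuration, $I_0$ is good a time $24n$ later with probability bounded below by a positive number, which may depend on $m$, $n$ and $\beta$. So $I_0$ is almost surely good at some multiple of $24n$. Apply the contour bound from the first such time and let $M\to\infty$. This shows that $I_0$ is good with probability at least $1-C\delta^{1/4}$ in the stationary state. Lemma~\ref{spread}(ii), applied to $I_0$, and translation invariance now give
\[
\Pr(m-x_0>5Bn)\le C\delta^{1/4}+Ce^{-cn}.
\]
For $40B\le h\le m$, the choice $n=\lfloor h/(8B)\rfloor$ proves Eq.~(\ref{tail}). The remaining values of $h$ are trivial after enlarging $C$. \hfill$\square$

\subsubsection{Loss of full cooperation: lower bound on the depth}

Stationarity and Lemma~\ref{one}(ii) give $\Pr(x_0=m)=\av{p(m)}\le1/2$, so $D\ge1/2$. We may therefore assume that $\min\{m,\eta^{-1/3}\}$ exceeds a large constant. In particular $\beta\ge\beta_0$. Put
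\[
n=\Big\lfloor\frac{\min\{m,\eta^{-1/3}\}}{84B}\Big\rfloor,\qquad
\rho=\Pr(x_0\le m-n).
\]
Let $I$ be an interval of $83n$ sites containing $[-40n-1,40n+1]$, and let $t=332n$. With probability at least $1-3\rho-Ce^{-cn}$, the three levels $x_0(0)$, $x_1(0)$, $x_0(t)$ exceed $m-n$, the event $A(I,0)$ occurs, and the event of Lemma~\ref{fall} occurs at $(0,t)$.

Then all levels in $I$ exceed $m-n-83Bn\ge0$ during $[166n,t]$. Alternative (ii) of Lemma~\ref{fall} is impossible, because $x_0(t)+n>m$. So the region in alternative (i) contains a jump into the top $n$ levels, made with $j\ge1$. By Lemma~\ref{one}(i), the expected number of such jumps is at most
\[
81n\cdot8n\cdot n\eta\le648/(84B)^3<1/8 .
\]
It follows that $1-3\rho\le1/8+Ce^{-cn}\le1/4$. Thus $\rho\ge1/4$ and $D\ge n/4$, which completes (a). \hfill$\square$

\subsubsection{Defecting phase}

Apply Lemma~\ref{fall} with $n\ge m$. Alternative (ii) is again impossible, and a site jumps at rate at most $m\max\{\eta,\varepsilon\}$. Therefore
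\begin{equation}
\Pr(x_0\ge1)\le2e^{-n}+648\,n^2m\max\{\eta,\varepsilon\}.
\label{defect}
\end{equation}
Taking $n=m$ and using Eq.~(\ref{muP}) proves (b). \hfill$\square$

\subsubsection{Partially cooperative phase}

Let $\varepsilon m^3\ge1$, with $m$ large. If $\beta<\beta_0$, part (c) follows from (a) and Eq.~(\ref{muD}). So assume $\beta\ge\beta_0$, and put $n=\lfloor m/2\rfloor$ and $Q=[-42n,42n]\times[0,9n]$.

Let $J$ be the event that a jump occurs in $Q$, and $H$ the event that a level at least $n$ occurs somewhere in $Q$. The first jump in $Q$ is uniform on $\{j+1,\dots,m\}$, so
\begin{equation}
\Pr(H)\ge\Pr(J)/2.
\label{HJ}
\end{equation}

Call $(v,t)\in[-n,n]\times[8n,9n]$ \textit{regular} if the events of Lemma~\ref{fall} occur at both $(v-1,t)$ and $(v+1,t)$. Each point is irregular with probability at most $4e^{-n}$. By Markov's inequality, with probability at least $1-8e^{-n}$ the regular points fill at least half of this region. They then have space-time volume at least $n^2$.

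Outside $H\cup J$, Lemma~\ref{fall} forces both neighbours of every regular point to have level zero. The jump rate at such a point is
\[
\frac m{m+\varepsilon^{-1}}\ge\frac1{1+m^2}.
\]
Let $\Lambda_t$ be the total jump rate in $Q$, integrated up to time $t$. On the events just described, $\Lambda_{9n}\ge n^2/(1+m^2)\ge1/5$. The process $e^{\Lambda_t}\mathbf 1\{\text{no jump in $Q$ by time $t$}\}$ is a martingale of mean one, so $\Pr(J^c,\Lambda_{9n}\ge1/5)\le e^{-1/5}$. With Eq.~(\ref{HJ}) we obtain
\[
1-3\Pr(H)\le\Pr\big((H\cup J)^c\big)\le e^{-1/5}+8e^{-n}.
\]
Hence $\Pr(H)\ge1/20$ for large $m$.

It remains to turn one high site into a positive density of them. Put $r=\lfloor n/(4B)\rfloor$ and $I=\{0,\dots,r-1\}$. A bounded number of translates of $I\times[0,r]$ cover $Q$. By invariance in space and time, with probability at least $c$ some site of $I$ has level at least $n$ at a time in $[0,r]$. Let $\sigma$ be the first such time.

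With conditional probability at least $e^{-2}/2$, that site has no mark in $(\sigma,\sigma+1]$, while a chosen neighbour in $I$ has exactly one mark, with $\xi\le\kappa$. This creates a pair of level at least $n-\kappa$. Apply Lemma~\ref{spread} at time $\sigma+1$. The fixed time $3r+1$ lies in $[\sigma+1+2r,\sigma+1+4r]$, so at that time
\[
\min(x_0,x_1)\ge n-\kappa-Br\ge n/2
\]
with probability at least $c$. Stationarity and Eq.~(\ref{muP}) give (c). \hfill$\square$

\subsubsection{The phase diagram}

We now return to the original payoff units.

\begin{corollary}\label{phases}
Let $\beta=\theta\ln m$ with $\theta>0$ fixed, and let $m\to\infty$. Put $\theta_1=\beta_1/\ln m$ and $\theta_2=\beta_2/\ln m$, with $\beta_1,\beta_2$ as in Eq.~\textup{(\ref{critical})}. For any choice of stationary states:

\textup{(i)} if $\theta<\theta_1$, then $\mu\to+1$, and $1-\mu$ has the exact order $m^{\theta/\theta_1-1}$;

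\textup{(ii)} if $\theta>\theta_2$, then $\mu\to-1$;

\textup{(iii)} if $\mathbb{T-R>P-S}$ and $\theta_1\le\theta\le\theta_2$, then $\limsup|\mu|\le1-c$, where $c>0$ depends only on the payoffs.
\end{corollary}

\begin{proof}
We have $\eta^{-1/3}=m^{\theta/\theta_1}$ and $m^3\max\{\eta,\varepsilon\}=m^{3(1-\theta/\theta_2)}$. Claim (i) follows from Theorem~\ref{main}(a) and Eq.~(\ref{muD}), and claim (ii) from Theorem~\ref{main}(b). In case (iii), $\eta^{-1/3}\ge m$ and $\varepsilon m^3\ge1$, so parts (a) and (c) keep $\mu$ away from $+1$ and $-1$.
\end{proof}

The constant in (iii) does not depend on $\theta$, so the magnetization jumps at both ends of the intermediate phase. This phase exists exactly when $\mathbb{T-R>P-S}$. In it, mistakes inside cooperating regions are too rare to stop the unravelling, but mistakes among All-D players are frequent enough to restart cooperation. Table~\ref{tab} collects the cases.

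\begin{table}
\caption{Game magnetization as $m\to\infty$ with $\beta=\theta\ln m$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $\mathbb{T-R\le P-S}$ & $\mathbb{T-R>P-S}$\\ \hline
$\theta<\theta_1$ & $+1$ & $+1$\\
$\theta_1<\theta<\theta_2$ & absent & bounded away from $\pm1$\\
$\theta>\theta_2$ & $-1$ & $-1$\\
\end{tabular}
\end{ruledtabular}
\end{table}

When $\mathbb{T-R\le P-S}$, Theorem~\ref{main} also controls the width of the transition. For any $\gamma>0$ and large $m$, the magnetization falls from above $1-\gamma$ to below $-1+\gamma$ within a window around $\beta_1$ whose width does not depend on $m$.

For the values $\mathbb T=5$, $\mathbb P=1$, $\mathbb S=0$ used in Ref.~\cite{tah}, we get $\theta_1=3/(6-\mathbb R)$. There are two transitions for $1<\mathbb R<4$ and one for $4\le\mathbb R<5$. At $\mathbb R=3$ they lie at $\beta=\ln m$ and $\beta=\frac32\ln m$.

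The limits of long games and small noise do not commute. At fixed $\beta$, Theorem~\ref{main}(a) gives $\mu\to+1$ as $m\to\infty$. At fixed $m$, letting $\beta\to\infty$ and then $n\to\infty$ in Eq.~(\ref{defect}) gives $\mu\to-1$, the outcome predicted by backward induction.

The thermodynamic limit also matters. On a ring with a fixed number $N\ge3$ of players, the proof of Lemma~\ref{fall} is unchanged, but only $N$ sites can jump. Eq.~(\ref{defect}) with $n=m$ becomes
\[
\Pr(x_0\ge1)\le2e^{-m}+8Nm^2\max\{\eta,\varepsilon\}.
\]
Thus for $\frac23\theta_2<\theta<\theta_2$ every fixed ring has $\mu\to-1$, whereas the infinite chain retains partial or full cooperation.

\section{Conclusion}\label{conclusion}

We have determined how far backward induction proceeds among infinitely many noisy players on a chain. For every Prisoner's dilemma, the mean number of lost rounds is of order $\min\{m,e^{\beta(\mathbb{T-R+P-S})/3}\}$. In the limit of long games, varying the noise alone produces discontinuous transitions at the points of Eq.~(\ref{critical}), with an explicit dependence on the number of rounds. This establishes a transition of the kind proposed in Ref.~\cite{tah}, and it does so for a strategy set in which every cooperative strategy can be undercut.

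Some questions remain open. We have not shown that $\mu$ converges in the intermediate phase. Our strategy set contains the \textit{GRIM} or \textit{Tit-for-Tat} thresholds, but not strategies such as \textit{Win-Stay, Lose-Shift}. Finally, the heuristic count suggests that the factor $3$ becomes $d+2$ on $\mathbb Z^d$. A proof would need a replacement for Lemma~\ref{trial}, which uses the geometry of the chain.

\begin{thebibliography}{99}

\bibitem{nowak} M. A. Nowak, \emph{Evolutionary Dynamics: Exploring the Equations of Life} (Harvard University Press, 2006).

\bibitem{nachbar} J. H. Nachbar, \emph{Evolution in the finitely repeated prisoner's dilemma}, J. Econ. Behav. Organ. \textbf{19}, 307 (1992).

\bibitem{cressman} R. Cressman, \emph{Evolutionary stability in the finitely repeated prisoner's dilemma game}, J. Econ. Theory \textbf{68}, 234 (1996).

\bibitem{tah} R. Tah, C. Benjamin, \emph{Selection pressure/Noise driven cooperative behaviour in the thermodynamic limit of repeated games}, arXiv:2407.15801 (2024).

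\bibitem{mcnamara} J. M. McNamara, Z. Barta, A. I. Houston, \emph{Variation in behaviour promotes cooperation in the Prisoner's Dilemma game}, Nature \textbf{428}, 745 (2004).

\bibitem{spichtig} M. Spichtig, M. Egas, \emph{When and how does mutation-generated variation promote the evolution of cooperation?}, Games \textbf{10}, 4 (2019).

\bibitem{lindgren} K. Lindgren, V. Verendel, \emph{Evolutionary exploration of the finitely repeated Prisoners' Dilemma: the effect of out-of-equilibrium play}, Games \textbf{4}, 1 (2013).

\bibitem{ponti} G. Ponti, \emph{Cycles of learning in the centipede game}, Games Econ. Behav. \textbf{30}, 115 (2000).

\bibitem{goeree} J. K. Goeree, C. A. Holt, \emph{Stochastic game theory: for playing games, not just for doing theory}, Proc. Natl. Acad. Sci. USA \textbf{96}, 10564 (1999).

\bibitem{ramirez} M. A. Ram\'irez, M. Smerlak, A. Traulsen, J. Jost, \emph{Diversity enables the jump towards cooperation for the Traveler's Dilemma}, arXiv:2210.15971 (2022).

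\bibitem{li} R.-H. Li, J. X. Yu, J. Lin, \emph{Evolution of cooperation in spatial traveler's dilemma game}, arXiv:1209.3348 (2012).

\bibitem{bairagya} J. Das Bairagya, J. Newton, S. Chakraborty, \emph{Collaboration drives phase transitions towards cooperation in prisoner's dilemma}, arXiv:2602.11601 (2026).

\bibitem{szabo} G. Szab\'o, I. Borsos, \emph{Evolutionary potential games on lattices}, Phys. Rep. \textbf{624}, 1 (2016).

\bibitem{ds} P. Dehghanpour, R. H. Schonmann, \emph{A nucleation-and-growth model}, Probab. Theory Relat. Fields \textbf{107}, 123 (1997).

\bibitem{blume} L. E. Blume, \emph{The statistical mechanics of strategic interaction}, Games Econ. Behav. \textbf{5}, 387 (1993).

\bibitem{liggett} T. M. Liggett, \emph{Interacting Particle Systems} (Springer, 1985), Chapter I.

\bibitem{durrett} R. Durrett, \emph{Ten lectures on particle systems}, in Lecture Notes in Mathematics \textbf{1608} (Springer, 1995).

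\end{thebibliography}
\end{document}
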